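\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\Hq}{\mathcal{H}_p}
\newcommand{\Hr}{\mathcal{H}_p^{(3)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\osc}{\mathcal{N}}
\newcommand{\rem}{\widehat{\mathcal{P}}}
\newcommand{\hb}{\underline{h}}
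\newcommand{\moy}{\mathbin{\#}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}

\title{A short proof of Egorov's theorem in the Weyl--H\"ormander calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prouff's version of Egorov's theorem for general metrics on the phase space, including the estimates on the full symbol, the expansion to all orders and their uniformity in time. The argument works up to any fraction less than one of the Ehrenfest time, whereas the original reaches one half. It rests on an energy estimate for the Euclidean moments of a state about a classical trajectory, and uses neither Beals' characterization nor confined symbols.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Given $z=(x_0,\xi_0)\in\R^{2d}$, set
\[
\osc_z=1+|x-x_0|^2+|D_x-\xi_0|^2 .
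\]
The $L^2$ norms $\|\osc_z^ku\|$, which we call the \emph{moments} of $u$ about $z$, tell how far the state $u$ spreads from this point. For the harmonic oscillator $P=\frac12(-\Delta+|x|^2)$, the operators $x$ and $D_x$ evolve by the same rotation $\phi^t$ as the classical particle, so that
\begin{equation}\label{eq:oscillator}
\|\osc_{\phi^t(z)}^ke^{-\ii tP}u\|=\|\osc_z^ku\| .
\end{equation}
For a general Hamiltonian $P=\Op(p)$, quantum observables follow the classical flow only approximately. Statements of the form $e^{\ii tP}\Op(a)e^{-\ii tP}\approx\Op(a\circ\phi^t)$ are named after Egorov~\cite{Ego}. In the semiclassical regime they hold for logarithmically long times, by the work of Bambusi--Graffi--Paul~\cite{BGP} and Bouzouina--Robert~\cite{BR}.

Prouff~\cite[Theorem I]{Pro} established such a result in the symbol classes $S(m,g)$, under hypotheses that cover Schr\"odinger, half-wave and transport equations. Our purpose is to give a simpler proof of his theorem. We show that a very lossy version of~\eqref{eq:oscillator} holds in his setting, and that nothing more needs to be known about the propagator.

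\subsection{The two dynamics}

We write $\rho=(x,\xi)$ for points of $\R^{2d}$, $\sigma$ for the symplectic form, and $H_ab=\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The Weyl quantization is given by
\[
(\Op(a)u,v)_{L^2}=\int_{\R^{2d}} a\,W(u,v)\,d\rho,\qquad u,v\in\sch(\R^d),
\]
where $W(u,v)\in\sch(\R^{2d})$ is the Wigner function. The Moyal product is defined by $\Op(a\moy b)=\Op(a)\Op(b)$.

Let $p$ be a real Hamiltonian, $\phi^t$ the flow of $H_p$, and $P$ the self-adjoint realization of $\Op(p)$. In the notation of~\cite{Pro}, the classical and quantum evolutions of $a$ are
\[
e^{tH_p}a=a\circ\phi^t,\qquad \Op(e^{t\Hq}a)=e^{\ii tP}\Op(a)e^{-\ii tP}.
\]
The second one is formally generated by $\Hq a=\ii(p\moy a-a\moy p)$. With $\Hr=\Hq-H_p$, the terms of its Dyson series are
\begin{equation}\label{eq:dyson}
\E_0(t)=e^{tH_p},\qquad \E_{j}(t)=\int_0^te^{(t-s)H_p}\Hr\E_{j-1}(s)\,ds\quad(j\ge1),
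\end{equation}
and we put $\E_{\le j}=\E_0+\dots+\E_j$.

\subsection{Metrics, weights and symbols}

For a Riemannian metric $g$ on $\R^{2d}$, the dual metric, the gain function and the temperance weight are
\[
|X|_{g^\sigma}=\sup_{Y\ne0}\frac{|\sigma(X,Y)|}{|Y|_g},\qquad
h_g=\sup_{X\neq0}\frac{|X|_g}{|X|_{g^\sigma}},\qquad
\theta_g=\sup_{X\ne0}\frac{|X|_{g^\sigma}}{|X|}.
\]
Norms of vectors and tensors without a subscript are Euclidean,\footnote{In~\cite{Pro}, $\theta_g$ is defined with an arbitrary constant metric equal to its dual. Such a metric is the standard one in suitable linear symplectic coordinates, and Theorem~\ref{thm:main} is invariant under this change of coordinates by metaplectic covariance.} and $\jap{X}_g=(1+|X|_g^2)^{1/2}$.

\begin{definition}[Admissibility]
A continuous function $m>0$ is a \emph{$g$-admissible weight} if there are $r,C,N>0$ such that, for all $\rho,\zeta\in\R^{2d}$,
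\[
\Big(\frac{m(\rho+\zeta)}{m(\rho)}\Big)^{\pm1}\le
\begin{cases}
C&\text{if }|\zeta|_{g_\rho}\le r\quad\text{(slow variation)},\\
C\jap{\zeta}_{g^\sigma_\rho}^N&\text{in all cases\quad(temperance)}.
\end{cases}
\]
The metric $g$ is \emph{admissible} if $h_g\le1$ and the functions $\rho\mapsto|X|_{g_\rho}$, $X\ne0$, are $g$-admissible weights with the same $r,C,N$. These numbers are called \emph{structure constants}.\footnote{Temperance is often required with the exponent $-1$ only, as in~\cite{Pro}. This is equivalent: by duality, the condition on $g$ gives $\jap{\zeta}_{g^\sigma_{\rho+\zeta}}\le C\jap{\zeta}_{g^\sigma_\rho}^{N+1}$, so the two points may be exchanged.}
\end{definition}

The class $S(m,g)$ consists of the smooth functions, or tensor fields, for which all the seminorms
\[
|a|^{(\ell)}_{S(m,g)}=\max_{0\le j\le\ell}\ \sup_{\R^{2d}}\ m^{-1}|\nabla^ja|_g
\]
are finite. Here $\nabla^ja$ is the ordinary $j$-th differential.

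\subsection{Assumptions and main result}

Fix an admissible metric $g$ and write $h=h_g$, $\hb=\sup h$ and $\theta=\theta_g$. The hypotheses are those of~\cite{Pro}.

\begin{assumption}[Existence of the dynamics]\label{as:A}
The function $p\in\sch'(\R^{2d})$ is smooth and real, the flow $\phi^t$ exists for all times, and $\Op(p)$ is essentially self-adjoint on $\sch(\R^d)$.
\end{assumption}

\begin{assumption}[Compatibility]\label{as:B}
There are $\epsilon\in(0,\frac12]$, $\Upsilon\ge0$ and $C_\Upsilon>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{it:i} $\Lambda:=\frac12\sup|\mathcal{L}_{H_p}g|_g<\infty$, where $\mathcal L$ is the Lie derivative;
\item\label{it:ii} $\nabla^3p\in S\big((\theta\hb^{1/2})^{-\epsilon}(\hb/h)^3,g\big)\cap S(\hb/h,g)$;
\item\label{it:iii} $g_{\phi^t(\rho)}\le C_\Upsilon^2e^{2\Upsilon|t|}g_\rho$ for all $\rho$ and $t$.
\end{enumerate}
\end{assumption}

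Put $\lambda=\Lambda+2\Upsilon$. The evolved metric, the evolved weight and the Ehrenfest time, whose definition presupposes $\lambda>0$, are
\[
g(t)=e^{2\lambda|t|}g,\qquad m(t)=m\circ\phi^t,\qquad T_E=\frac1{2\lambda}\log\frac1{\hb}.
\]

\begin{theorem}[Prouff~\cite{Pro} for $\gamma=1/2$]\label{thm:main}
Suppose that Assumptions~\ref{as:A} and~\ref{as:B} hold and that $m$ is $g$-admissible. Let $T_0\ge0$, $\gamma\in(0,1)$ and $T=T_0+\gamma T_E$. For $a\in S(m,g)$ and $|t|\le T$, the operator $e^{\ii tP}\Op(a)e^{-\ii tP}$ is continuous on $\sch(\R^d)$, and $e^{t\Hq}a\in S(m(t),g(t))$. Given $j,\ell\in\N$, there are $k$ and $C$ such that, for all these $a$ and $t$,
\begin{align}
|e^{t\Hq}a|^{(\ell)}_{S(m(t),g(t))}+|e^{tH_p}a|^{(\ell)}_{S(m(t),g(t))}&\le C|a|^{(k)}_{S(m,g)},\label{eq:main1}\\
|\E_j(t)a|^{(\ell)}_{S(h_{g(t)}^{2j}m(t),g(t))}&\le C|\nabla a|^{(k)}_{S(m,g)}\qquad(j\ge1),\label{eq:main2}\\
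|e^{t\Hq}a-\E_{\le j}(t)a|^{(\ell)}_{S(h_{g(t)}^{2(j+1)}m(t),g(t))}&\le C|\nabla a|^{(k)}_{S(m,g)}\qquad(j\ge0).\label{eq:main3}
\end{align}
Apart from $j,\ell,d,\gamma,\epsilon$, the numbers $k$ and $C$ depend only on the structure constants of $g$ and $m$, the seminorms in~\ref{it:ii}, $C_\Upsilon$, a constant $c>0$ with $\lambda\ge c\hb$, and an upper bound for $\lambda T_0$.
\end{theorem}

\subsection{Comments}

The original statement asks for $\Lambda\ge c\hb$, which implies $\lambda\ge c\hb$. It fixes $T_0$ and leaves the dependence on $\lambda T_0$ implicit. That dependence is present in the original proof, which begins by multiplying $g$ by $e^{-4\lambda T_0}$ \cite[Section 8, Step 0]{Pro}, and Appendix~\ref{app} shows that it cannot be avoided.

Prouff deduces his theorem from a finer one on the evolution of quantum partitions of unity. We neither use nor reprove that result. Its role is played by the following substitute for~\eqref{eq:oscillator}.

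\begin{theorem}[Propagation of moments]\label{thm:moments}
In the setting of Theorem~\ref{thm:main}, $e^{-\ii tP}$ preserves $\sch(\R^d)$. For every $k\in\N$ there are $C$ and $N$, depending only on $k$ and the parameters listed there, such that
\[
\|\osc_{\phi^t(z)}^ke^{-\ii tP}u\|\le C\theta(z)^N\|\osc_z^Nu\|,\qquad u\in\sch(\R^d),\ z\in\R^{2d},\ |t|\le T.
\]
\end{theorem}

\subsection{Idea of the proof}

Every step of the Dyson expansion gains a factor $\theta^{-\epsilon}$. On the other hand, $e^{\lambda|t|}$, $h^{-1}$ and the ratio between $g(t)$ and the Euclidean metric are all bounded by powers of $\theta$. We may therefore estimate a remainder of high order in Euclidean norms, losing any fixed power of $\theta$. We cut it into pieces of Euclidean size one and move each piece with Theorem~\ref{thm:moments}.

To prove Theorem~\ref{thm:moments}, we evolve the coordinate functions by the truncated Dyson series. The resulting operators solve the Heisenberg equation up to errors which remain bounded after many commutations. Hence the derivative of a moment is controlled by moments of strictly lower order, and the estimate follows by induction.

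\subsection{Related works and credits}

The proof in~\cite{Pro} is the only earlier one that we know at this level of generality. It develops a calculus for two metrics and for confined symbols, follows confinement radii along the flow, expands iterated commutators and products of $e^{t\Hq}a$ with affine functions, applies Beals' theorem~\cite{Bea}, and sums a partition of unity adapted to $g$ whose radius shrinks with $\hb$. None of these steps is needed here. We do keep three ideas from~\cite{Pro}: the induction that bounds the Dyson terms, the use of the gain $\theta^{-\epsilon}$ to make the Dyson remainder of an affine function bounded, and the absorption of losses by expanding to high order. All three are carried out in full below.

The bounds on derivatives of the flow are classical~\cite{BR}, and the dichotomy in Lemma~\ref{lem:weights} adapts H\"ormander's argument for conformal metrics~\cite[Section 18.5]{Hor}. Bony studied propagators in the Weyl--H\"ormander calculus under other hypotheses on the metric~\cite{Bon09}. Symbols controlled only through their derivatives, and the use of $|X|_g$ as a weight, as in Lemma~\ref{lem:taylor}, are found in his work~\cite{Bon13}.

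Energy estimates for moments go back at least to Radin and Simon~\cite{RS}. Centered on a classical trajectory, they are a standard tool for coherent states and wave packets; see Robert~\cite{Rob}, Koch--Tataru~\cite{KT} and Geba--Tataru~\cite{GT}. For the Euclidean metric, Galkowski and Zworski~\cite[Theorem 5]{GZ} recently proved an Egorov theorem valid for all times, using Beals' theorem.

\subsection{Plan of the article}

Section~\ref{sec:calculus} lists the textbook facts that we use and draws a few consequences. Sections~\ref{sec:classical} and~\ref{sec:dyson} treat the flow and the Dyson terms. Theorem~\ref{thm:moments} is proved in Section~\ref{sec:quantum} and Theorem~\ref{thm:main} in Section~\ref{sec:end}.

\section{Tools from the Weyl--H\"ormander calculus}\label{sec:calculus}

From now on, $C$ and $N$ are constants that may change from line to line. Unless we say otherwise, they depend only on the parameters listed in Theorem~\ref{thm:main} and on the orders of differentiation and expansion. Conclusions of the form $b\in S(M,G)$ are quantitative in the same sense: each seminorm of $b$ is at most $C$ times the product of the $N$-th seminorms of the input symbols. We write $b\in\mu S(M,G)$ for $\mu^{-1}b\in S(M,G)$.

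\subsection{Standard facts}

A sequence converges \emph{weakly} in $S(M,G)$ if it is bounded in this class and converges in $C^\infty(\R^{2d})$.

\begin{proposition}[{\cite[Sections 18.4--18.6]{Hor}, \cite[Chapter 2]{Ler}}]\label{prop:std}
Let $G$ be an admissible metric and $M,M'$ be $G$-admissible weights.
\begin{enumerate}[label=(\alph*)]
\item\label{it:S} If $a\in S(M,G)$, then $\Op(a)$ is continuous on $\sch(\R^d)$ and on $\sch'(\R^d)$.
\item\label{it:comp} The product $\moy:S(M,G)\times S(M',G)\to S(MM',G)$ is continuous, and it preserves weak convergence.
\item\label{it:L2} One has $\|\Op(a)\|_{L^2\to L^2}\le C|a|^{(N)}_{S(1,G)}$.
\item\label{it:reg} There is $\tilde M\in S(M,G)$ with $\tilde M\ge M$.
\end{enumerate}
The bounds in \ref{it:comp}--\ref{it:reg} depend on $G,M,M'$ only through $d$ and the structure constants.
\end{proposition}

All this remains true if $h_G\le1$ is relaxed to $h_G\le C$, because $G/C$ is then admissible and defines the same classes. We call such metrics admissible too. For the rest of this section, $G$ is an admissible metric of the form $\kappa^2g$, with a constant $\kappa\ge1$.

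Note that $h$ and $\theta$ are $g$-admissible, and that products, powers, minima and positive multiples of admissible weights are admissible.

\subsection{Comparison with the Euclidean metric}

The definition of $\theta$ and duality give $|X|_{g^\sigma}\le\theta|X|$ and $|X|\le\theta|X|_g$. Therefore
\begin{equation}\label{eq:euclid}
\theta^{-2}\le h\le1,\qquad \theta^{-1}|X|\le|X|_G\le C|X|_{G^\sigma}\le C\theta|X| .
\end{equation}
In particular, any $G$-admissible weight $M$ satisfies
\begin{equation}\label{eq:crude}
\big(M(\rho)/M(z)\big)^{\pm1}\le C\big(\theta(z)\jap{\rho-z}\big)^N,\qquad\rho,z\in\R^{2d}.
\end{equation}

\begin{lemma}[Cutoff functions]\label{lem:cutoff}
The weight $w_z(\rho)=\theta(\rho)+|\rho-z|$ is $g$-admissible. There are $\chi_\nu\in C_c^\infty(\R^{2d})$, $\nu\ge1$, converging to $1$ in $C^\infty$ as $\nu\to\infty$, with $0\le\chi_\nu\le1$ and $\nabla\chi_\nu\in S(\theta/w_z,g)$. All bounds are uniform in $z$ and $\nu$.
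\end{lemma}

\begin{proof}
Since $|\zeta|\le\theta(\rho)|\zeta|_{g_\rho}$, we have
\[
\frac{w_z(\rho+\zeta)}{w_z(\rho)}\le\frac{\theta(\rho+\zeta)}{\theta(\rho)}+1+|\zeta|_{g_\rho}.
\]
This inequality, and the same one with $\rho$ and $\rho+\zeta$ exchanged, give admissibility.

With $\tilde\theta$ from Proposition~\ref{prop:std}\ref{it:reg}, the function $Q=\tilde\theta^2+|\rho-z|^2$ is comparable to $w_z^2$, and $\nabla Q\in S(\theta w_z,g)$. Set $\chi_\nu=\chi(Q/\nu^2)$, where $\chi\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$. On the support of $\chi_\nu$ we have $w_z\le C\nu$, so $\nu^{-2}|\nabla^jQ|_g\le C\theta/w_z\le C$ for $j\ge1$. The chain rule concludes the proof.
\end{proof}

By a \emph{symbol} we mean an element of $\bigcup_KS(w_0^K,g)$. This notion serves only to justify identities, and carries no uniformity. By~\eqref{eq:euclid} and~\eqref{eq:crude}, the elements of $S(M,G)$ are symbols whenever $M$ is admissible, and $\bigcap_KS(w_0^{-K},g)=\sch(\R^{2d})$. The Hamiltonian is a symbol too. Indeed, \ref{it:ii} gives $|\nabla^jp|_g\le C\theta^2$ for $j\ge3$, and the derivatives of lower order then grow polynomially by integration.

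\subsection{Remainders in the Moyal product}

Let $\rem_n(a,b)$ denote $a\moy b$ minus the first $n$ terms of its expansion $ab+\frac1{2\ii}\{a,b\}+\cdots$.

\begin{lemma}[Taylor remainder]\label{lem:taylor}
Let $n\ge1$ and let $M,M'$ be $G$-admissible. If $a,b$ are symbols with $\nabla^na\in S(M,G)$ and $\nabla^nb\in S(M',G)$, then $\rem_n(a,b)\in S(h_G^nMM',G)$.
\end{lemma}

\begin{proof}
For $0<\tau\le1$, define $\moy_\tau$ by
\[
(a\moy_\tau b)(\sqrt\tau\,\cdot)=a(\sqrt\tau\,\cdot)\moy b(\sqrt\tau\,\cdot).
\]
The dilated metric $\rho\mapsto\tau G_{\sqrt\tau\rho}$ has dual $\tau^{-1}G^\sigma_{\sqrt\tau\rho}$. It is thus admissible with the same structure constants as $G$, and likewise for the dilated weights. So Proposition~\ref{prop:std}\ref{it:comp} holds for $\moy_\tau$, uniformly in $\tau$.

Fix $\rho_0$ and a $G_{\rho_0}$-orthonormal basis $(e_i)$. Let $e_i'$ be the Hamiltonian vector of the $i$-th coordinate function in this basis. Then $\{a,b\}=\sum_i\partial_{e_i}a\,\partial_{e_i'}b$. At $\rho_0$ we have $|e_i'|_{G^\sigma}=1$, hence $|e_i'|_G\le h_G$.

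For Schwartz functions, $a\moy_\tau b$ is the restriction to the diagonal of $\exp(\frac\tau{2\ii}\sum_i\partial_{e_i}\otimes\partial_{e_i'})(a\otimes b)$. Taylor's formula in $\tau$ gives
\[
\rem_n(a,b)=\frac{(2\ii)^{-n}}{(n-1)!}\sum_{i_1,\dots,i_n}\int_0^1(1-\tau)^{n-1}(\partial_{e_{i_1}}\cdots\partial_{e_{i_n}}a)\moy_\tau(\partial_{e'_{i_1}}\cdots\partial_{e'_{i_n}}b)\,d\tau .
\]
This extends to all symbols: apply it to $\chi_\nu a$ and $\chi_\nu b$, and use weak continuity and dominated convergence. The two factors belong to $S(M\prod_l|e_{i_l}|_G,G)$ and $S(M'\prod_l|e'_{i_l}|_G,G)$, and the structure constants of these weights do not depend on the basis. At $\rho_0$, the product of the weights is at most $h_G^nMM'$. The composition estimate, evaluated at $\rho_0$, is therefore the required bound at this arbitrary point.
\end{proof}

\section{The classical dynamics}\label{sec:classical}

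Replacing $p$ by $-p$ reverses time and preserves the assumptions, so it suffices to give all proofs for nonnegative times. For $|t|\le T$ we have $e^{2\lambda|t|}\le e^{2\lambda T_0}\hb^{-\gamma}$. Since $\hb^{-1}\le\theta^2$, it follows that
\begin{equation}\label{eq:time}
h_{g(t)}\le e^{2\lambda|t|}\hb\le C\hb^{1-\gamma},\qquad e^{\lambda|t|}\le C\hb^{-1/2}\le C\theta .
\end{equation}
Applying~\ref{it:iii} at times $\pm t$, and then~\eqref{eq:time}, we also get
\begin{equation}\label{eq:along}
h\circ\phi^t\le Ce^{2\lambda|t|}h,\qquad\Big(\frac{\theta\circ\phi^t}{\theta}\Big)^{\pm1}\le Ce^{\lambda|t|},\qquad\theta\circ\phi^t\le C\theta^2 .
\end{equation}

In the norm of $\nabla^k\phi^t(\rho)$, the arguments are measured at $\rho$ and the value at $\phi^t(\rho)$. From $\partial_t(\phi^t)^*g=(\phi^t)^*\mathcal L_{H_p}g$, \ref{it:i} and Gr\"onwall's lemma, we obtain the first of the bounds
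\begin{equation}\label{eq:dphi}
|\nabla\phi^t|_g\le e^{\lambda|t|},\qquad|\nabla\phi^t|_{g^\sigma}\le e^{\lambda|t|}.
\end{equation}
The second is dual to the first at time $-t$, because $\phi^t$ preserves $\sigma$.

\begin{lemma}[Transport of derivatives]\label{lem:flow}
For $0\le s\le t$, $k\ge1$ and smooth $b$,
\[
|\nabla^k(b\circ\phi^{t-s})|_{g(t)}\le C\max_{1\le j\le k}|\nabla^jb|_{g(s)}\circ\phi^{t-s}.
\]
\end{lemma}

\begin{proof}
By the chain rule, it is enough to prove $|\nabla^k\phi^t|_g\le Ce^{k\lambda t}$ for $t\ge0$. We use induction on $k$, starting from~\eqref{eq:dphi}. For $k\ge2$, differentiating Hamilton's equations gives
\[
\partial_t\nabla^k\phi^t=\nabla H_p(\phi^t)\nabla^k\phi^t+B(t),\qquad\nabla^k\phi^0=0.
\]
Here $B$ is a sum of terms $\nabla^jH_p(\phi^t)(\nabla^{k_1}\phi^t,\dots,\nabla^{k_j}\phi^t)$ with $j\ge2$, $k_i\ge1$ and $\sum k_i=k$. By~\ref{it:ii}, $|\nabla^jH_p|_g\le h|\nabla^{j+1}p|_g\le C\hb\le C\lambda$, so $|B(t)|_g\le C\lambda e^{k\lambda t}$. The homogeneous equation is solved by the differential of the flow. Hence
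\[
|\nabla^k\phi^t|_g\le C\lambda\int_0^te^{\lambda(t-s)}e^{k\lambda s}\,ds\le Ce^{k\lambda t}.\qedhere
\]
\end{proof}

\begin{lemma}[Transport of weights]\label{lem:weights}
Let $0\le s\le t\le T$ and let $m$ be $g$-admissible. Then $g(t)$ is admissible and $m(s)$ is $g(t)$-admissible, uniformly in $s$ and $t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:time}, the first assertion follows from the second, applied with $s=0$ and $m=|X|_g$. For the second, we must compare the values of $m$ at the ends of the curve $y(\tau)=\phi^s(\rho+\tau\zeta)$, $0\le\tau\le1$. Let $r$ and $C_0\ge1$ be slow variation constants for both $g$ and $m$, and set $r'=r/(2C_0^2)$.

\emph{First case: $|\zeta|_{g(t)_\rho}\le r'$.} By~\eqref{eq:dphi}, $|\dot y(\tau)|_{g_{y(\tau)}}\le C_0r'$. As long as the curve stays in the ball $|y-y(0)|_{g_{y(0)}}\le r$, its speed for $g_{y(0)}$ is thus at most $C_0^2r'=r/2$. So it never leaves this ball, and $(m(y(1))/m(y(0)))^{\pm1}\le C_0$.

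\emph{Second case: $|\zeta|_{g(t)_\rho}>r'$.} Put $R=\jap{\zeta}_{g(t)^\sigma_\rho}$. By~\eqref{eq:time}, $R\ge r'/h_{g(t)}(\rho)\ge C^{-1}\hb^{\gamma-1}$. Hence $e^{\lambda t}\le CR^N$ and $\jap{\zeta}_{g^\sigma_\rho}\le e^{\lambda t}R\le CR^N$. By temperance and~\ref{it:iii}, all the forms $g_{\rho+\tau\zeta}$ and $g_{y(\tau)}$ are comparable to $g_\rho$ within a factor $CR^N$, and the same holds for their duals. The second bound in~\eqref{eq:dphi} now gives $|\dot y(\tau)|_{g^\sigma_{y(0)}}\le CR^N$. Thus $|y(1)-y(0)|_{g^\sigma_{y(0)}}\le CR^N$, and the temperance of $m$ yields $(m(y(1))/m(y(0)))^{\pm1}\le CR^N$.
\end{proof}

\section{Mapping properties of the Dyson terms}\label{sec:dyson}

As $\theta\hb^{1/2}\ge1$, we may decrease $\epsilon$ in~\ref{it:ii} and assume $\epsilon\le4(1-\gamma)$. We gather the two gains of~\ref{it:ii} into the single admissible weight
\[
\omega_t=e^{4\lambda t}\min\big\{h^2,\ \hb^2(\theta\hb^{1/2})^{-\epsilon}\big\},
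\]
so that~\ref{it:ii} reads $\nabla^3p\in S(\hb\,\omega_0h^{-3},g)$. By~\eqref{eq:time} and~\eqref{eq:along}, for $0\le s\le t\le T$,
\begin{equation}\label{eq:omega}
\omega_t\le h_{g(t)}^2,\qquad\omega_t\le C\hb^{2(1-\gamma)-\epsilon/2}\theta^{-\epsilon}\le C\theta^{-\epsilon},\qquad\omega_s\circ\phi^{t-s}\le C\omega_t .
\end{equation}
For a symbol depending on time $s$, let $\D=\Hq-\partial_s$. This is a derivation of the Moyal product.

\begin{proposition}[Dyson terms]\label{prop:dyson}
Let $m$ be $g$-admissible and $a\in S(m,g)$. For $0\le s\le T$, we have $\E_0(s)a\in S(m(s),g(s))$. Moreover, with bounds involving only the seminorms of $\nabla a$ in $S(m,g)$,
\begin{align}
\nabla\E_0(s)a&\in S(m(s),g(s)),\label{eq:E0}\\
\E_j(s)a&\in S(\omega_s^jm(s),g(s))&&(j\ge1),\label{eq:Ej}\\
\D\E_{\le j}(s)a=\Hr\E_j(s)a&\in\lambda e^{-\lambda s}S(\omega_s^{j+1}m(s),g(s))&&(j\ge0).\label{eq:error}
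\end{align}
Each map $s\mapsto\E_j(s)a$ is $C^1$ with values in $C^\infty$. It remains, along with its derivative, in a bounded subset of some $S(w_0^K,g)$.
\end{proposition}

\begin{proof}
The bounds on $\E_0$ follow from Lemma~\ref{lem:flow}. The terms of order $0$ and $2$ in the Moyal expansion are symmetric, so
\[
\Hr b=\ii\big(\rem_3(p,b)-\rem_3(b,p)\big).
\]
We apply Lemma~\ref{lem:taylor} with $G=g(s)$, as Lemma~\ref{lem:weights} allows. Since $\nabla^3p$ is a $3$-tensor, it lies in $S(e^{-3\lambda s}\hb\,\omega_0h^{-3},g(s))$. Multiplying this weight by $h_{g(s)}^3=e^{6\lambda s}h^3$ gives $\hb e^{-\lambda s}\omega_s\le c^{-1}\lambda e^{-\lambda s}\omega_s$. Hence, for a symbol $b$ and a $g(s)$-admissible weight $M$,
\[
\nabla b\in S(M,g(s))\quad\Longrightarrow\quad\Hr b\in\lambda e^{-\lambda s}S(\omega_sM,g(s)).
\]
So the bound~\eqref{eq:E0} or~\eqref{eq:Ej} on $\E_j(s)a$ implies the bound on $\Hr\E_j(s)a$ in~\eqref{eq:error}. By Lemma~\ref{lem:flow} and~\eqref{eq:omega}, the latter gives
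\[
e^{(t-s)H_p}\Hr\E_j(s)a\in\lambda e^{-\lambda s}S(\omega_t^{j+1}m(t),g(t)).
\]
Since $\int_0^\infty\lambda e^{-\lambda s}ds=1$, we obtain~\eqref{eq:Ej} for $j+1$.

The same induction gives regularity in time. By~\eqref{eq:crude}, the weights that occur are dominated on $[0,T]$ by a multiple of some $w_0^K$, and $\Hr=\Hq-H_p$ preserves weak convergence. Thus the integrand in~\eqref{eq:dyson} is continuous with values in $C^\infty$. Differentiating, we find $\partial_s\E_0a=H_p\E_0a$ and $\partial_s\E_ja=H_p\E_ja+\Hr\E_{j-1}a$. The sum of these equations is the identity in~\eqref{eq:error}.
\end{proof}

\section{The quantum dynamics: proof of Theorem~\ref{thm:moments}}\label{sec:quantum}

Fix $t\in[0,T]$. For $u\in\sch(\R^d)$ and $0\le s\le t$, write $u_s=e^{-\ii(t-s)P}u$. If $b\in C^1([0,t];\sch(\R^{2d}))$, then for $u,v\in\sch(\R^d)$,
\begin{equation}\label{eq:heis}
\frac{d}{ds}\big(\Op(b(s))u_s,v_s\big)=-\big(\Op(\D b(s))u_s,v_s\big).
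\end{equation}
Indeed, $u_s$ and $v_s$ lie in the domain of $P$, where $P$ coincides with $\Op(p)$ acting on distributions, and $\Op(b(s))$ maps $\sch'$ to $\sch$. Since $v_s$ ranges over a dense subspace of $L^2$, integration gives
\begin{equation}\label{eq:energy}
\sup_{0\le s\le t}\|\Op(b(s))u_s\|\le\|\Op(b(t))u\|+\int_0^t\|\Op(\D b(s))u_s\|\,ds .
\end{equation}
We will also use, for any symbol $b$, the identity
\begin{equation}\label{eq:wigner}
\|\Op(b)u\|^2=\int(\bar b\moy b)\,W(u,u)\,d\rho .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $q_1,\dots,q_n$ be any list of Euclidean coordinates of $\rho-\phi^t(z)$, with repetitions allowed. We claim that
\begin{equation}\label{eq:goal}
\|\Op(q_1)\cdots\Op(q_n)e^{-\ii tP}u\|\le C\theta(z)^N\|\osc_z^Nu\|,
\end{equation}
where the operators on the left act on distributions. This implies $e^{-\ii tP}u\in\sch$. It also implies the stated estimate, because $\osc_{\phi^t(z)}^k$ is a sum of such products.

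\smallskip
\emph{Step 1: Evolving the coordinates.} Put $w=w_{\phi^t(z)}$ and take the corresponding cutoffs from Lemma~\ref{lem:cutoff}. The functions $f_i=\chi_\nu q_i$ satisfy $f_i\in S(w,g)$ and $\nabla f_i\in S(\theta,g)$, uniformly in $\nu,z,t$. Choose an integer $J\ge2n/\epsilon$ and set
\[
F_i(s)=\E_{\le J}(s)f_i .
\]
Apply Proposition~\ref{prop:dyson} with $m=w$ and with $m=\theta$. As $\theta\circ\phi^s\le C\theta^2$ and $\omega_s\le C\theta^{-\epsilon}$, we get
\begin{equation}\label{eq:F}
F_i(t)\in S(w\circ\phi^t,g(t)),\qquad\nabla F_i(s)\in S(\theta^2,g(s)),\qquad\D F_i(s)\in\lambda e^{-\lambda s}S(\theta^{2-2n},g(s)).
\end{equation}

We also need $F_i\in C^1([0,t];\sch)$, for which uniformity in $s$ alone matters. Lemma~\ref{lem:weights} for $-p$ and~\eqref{eq:crude} bound $w_0\circ\phi^{-s}$ by a multiple of $w_0^N$. Equivalently, $w_0$ is bounded by a multiple of $(w_0\circ\phi^s)^N$. Since $f_i$ has compact support, Proposition~\ref{prop:dyson} applies with $m=w_0^{-K}$ for every $K$. Thus $F_i$ and $\partial_sF_i=\Hq F_i-\D F_i$ are bounded in $\sch$. Being continuous in $C^\infty$, they are continuous in $\sch$.

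\smallskip
\emph{Step 2: A triangular system.} For $I\subset\{1,\dots,n\}$, let $F_I$ be the Moyal product of the $F_i$, $i\in I$, in increasing order, with $F_\varnothing=1$. Set
\[
A_I=\sup_{0\le s\le t}\|\Op(F_I(s))u_s\|,\qquad\text{so that } A_\varnothing=\|u\|.
\]
By the Leibniz rule, $\D F_I$ is a sum of products in which one factor $F_i$ is replaced by $\D F_i$. Move this factor to the far left by repeated use of
\[
F_l\moy b=b\moy F_l+[F_l,b],\qquad[F_l,b]=\rem_1(F_l,b)-\rem_1(b,F_l).
\]
By~\eqref{eq:F} and Lemma~\ref{lem:taylor}, each commutator costs a factor $\theta^2$ in the weight. Each resulting term contains at most $n-1$ commutators. Therefore
\[
\D F_I=\sum_{I'\subsetneq I}b_{I,I'}\moy F_{I'},\qquad b_{I,I'}(s)\in\lambda e^{-\lambda s}S(1,g(s)).
\]
Proposition~\ref{prop:std}\ref{it:L2} and~\eqref{eq:energy} now give, for $I\neq\varnothing$,
\begin{equation}\label{eq:triangular}
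A_I\le\|\Op(F_I(t))u\|+C\sum_{I'\subsetneq I}A_{I'} .
\end{equation}

The weight $w\circ\phi^t$ is $g(t)$-admissible, and its value at $z$ is $\theta(\phi^t(z))\le C\theta(z)^2$. So~\eqref{eq:F}, Proposition~\ref{prop:std}\ref{it:comp} and~\eqref{eq:crude} show that
\[
\big|\overline{F_I(t)}\moy F_I(t)\big|(\rho)\le C\big(\theta(z)\jap{\rho-z}\big)^N .
\]
Next, $\int\jap{\rho-z}^N|W(u,u)|\,d\rho\le C\|\osc_z^{N'}u\|^2$ for some $N'$. For $z=0$ this is the continuity of $W$ on $\sch\times\sch$, and the general case follows by a phase space translation. In view of~\eqref{eq:wigner}, the first term on the right of~\eqref{eq:triangular} is at most $C\theta(z)^N\|\osc_z^Nu\|$. By induction on the cardinality of $I$, every $A_I$ obeys a bound of this form. Taking $I=\{1,\dots,n\}$ and $s=0$, we obtain~\eqref{eq:goal} with $f_i$ in place of $q_i$, uniformly in $\nu$.

\smallskip
\emph{Step 3: Removing the cutoff.} As $\nu\to\infty$, the symbol $b_\nu=f_1\moy\cdots\moy f_n$ converges weakly to $b=q_1\moy\cdots\moy q_n$ in $S(w^n,g)$. For $v\in\sch$, formula~\eqref{eq:wigner}, weak continuity and dominated convergence give $\Op(\bar b_\nu)v\to\Op(\bar b)v$ in $L^2$. Hence $\Op(b_\nu)e^{-\ii tP}u\to\Op(b)e^{-\ii tP}u$ in $\sch'$, and the uniform $L^2$ bound passes to the limit. This proves~\eqref{eq:goal}.
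\end{proof}

We restate Theorem~\ref{thm:moments} for symbols, using the Euclidean Schwartz seminorms centered at $z$:
\[
[b]_{k,z}=\max_{j\le k}\ \sup_\rho\ \jap{\rho-z}^k|\nabla^jb(\rho)| .
\]

\begin{corollary}[Evolution of a Schwartz symbol]\label{cor:bump}
For every $k$ there is $k'$ such that
\[
[e^{\tau\Hq}b]_{k,y}\le C\theta(z)^{k'}[b]_{k',z}
\]
for all $b\in\sch(\R^{2d})$, $|\tau|\le T$, $y\in\R^{2d}$ and $z=\phi^\tau(y)$.
\end{corollary}

\begin{proof}
The map from symbols to kernels is an isomorphism of $\sch(\R^{2d})$. By expansion of the kernel in Hermite functions, the Hilbert--Schmidt norms $\|\osc_z^n\Op(b)\osc_z^n\|_{\mathrm{HS}}$, $n\in\N$, therefore characterize $\sch$ and form a family equivalent to $([b]_{k,z})_{k\in\N}$. By translation, the equivalence is uniform in $z$. Given $n$, Theorem~\ref{thm:moments} at time $-\tau$ shows that $B=\osc_y^ne^{\ii\tau P}\osc_z^{-N}$ has operator norm at most $C\theta(z)^N$. It remains to take Hilbert--Schmidt norms in
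\[
\osc_y^n\Op(e^{\tau\Hq}b)\osc_y^n=B\,\big(\osc_z^N\Op(b)\osc_z^N\big)\,B^* .\qedhere
\]
\end{proof}

\section{Estimate of the remainder: proof of Theorem~\ref{thm:main}}\label{sec:end}

By Theorem~\ref{thm:moments} and Proposition~\ref{prop:std}\ref{it:S}, the operator $e^{\ii tP}\Op(b)e^{-\ii tP}$ is continuous on $\sch$ for any symbol $b$. In particular, $e^{t\Hq}b$ is a well-defined tempered distribution.

\begin{lemma}[Evolution with a loss of powers of $\theta$]\label{lem:loss}
Let $m$ be $g$-admissible. For every $n$ there is $K$ such that, if $0\le s\le t\le T$ and $b\in S(\theta^{-K}m(s),g(s))$, then $e^{(t-s)\Hq}b$ is of class $C^n$ and
\[
|\nabla^je^{(t-s)\Hq}b|\le C\theta^{-n}m(t)\,|b|^{(K)}_{S(\theta^{-K}m(s),g(s))},\qquad j\le n .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:crude} for the weight $\theta^{-n}m(t)$, we can choose $k\ge n$ such that, for all $\rho$ and $y$,
\begin{equation}\label{eq:choicek}
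m(t)(y)\big(\theta(y)\jap{\rho-y}\big)^{-k}\le C\theta(\rho)^{-n}m(t)(\rho)\jap{\rho-y}^{-2d-1}.
\end{equation}
Let $k'$ be given by Corollary~\ref{cor:bump}. We will choose $K\ge k'$ below, and we normalize the $K$-th seminorm of $b$ to be $1$. Put $\tau=t-s$ and take a smooth function $\psi$ of integral $1$, supported in the Euclidean unit ball. Since $\phi^\tau$ preserves the Lebesgue measure,
\[
b=\int b_y\,dy,\qquad b_y=\psi(\,\cdot-\phi^\tau(y))\,b .
\]

Let $z=\phi^\tau(y)$. For $\rho$ in the support of $b_y$, inequality~\eqref{eq:crude} with the two points exchanged gives
\[
m(s)(\rho)\le C\theta(\rho)^{N_0}m(s)(z),\qquad\theta(z)\le C\theta(\rho)^{N_0},
\]
where $N_0$ does not depend on $K$. Take $K\ge k'+N_0+N_0(k'+2k)$. By~\eqref{eq:euclid}, for $j\le k'$,
\[
|\nabla^jb_y(\rho)|\le C\theta(\rho)^{k'+N_0-K}m(s)(z)\le C\theta(z)^{-k'-2k}m(s)(z).
\]
Now $m(s)(z)=m(t)(y)$, and $\theta(y)\le C\theta(z)^2$ by~\eqref{eq:along}. Corollary~\ref{cor:bump} thus yields
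\[
[e^{\tau\Hq}b_y]_{k,y}\le C\theta(y)^{-k}m(t)(y).
\]
By~\eqref{eq:choicek}, the integral $\int e^{\tau\Hq}b_y\,dy$ defines a $C^n$ function satisfying the claimed bounds. This function is $e^{\tau\Hq}b$: by Fubini's theorem, its pairing with $W(u,v)$ equals $\int b\,W(e^{-\ii\tau P}u,e^{-\ii\tau P}v)\,d\rho$ for all $u,v\in\sch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le t\le T$. Continuity on $\sch$ was noted above. Proposition~\ref{prop:dyson} and~\eqref{eq:omega} give~\eqref{eq:main2} and the classical part of~\eqref{eq:main1}. As $h_{g(t)}\le C$, the quantum part will follow from~\eqref{eq:main3} with $j=0$. It remains to prove~\eqref{eq:main3}.

Given $j$ and $\ell$, put $n=\ell+4(j+1)$. Take $K$ from Lemma~\ref{lem:loss}, and choose $J\ge j$ with $(J+1)\epsilon\ge K$.

\smallskip
\emph{Step 1: Duhamel's formula.} For $u\in\sch$, the paths $u_s$ and $\partial_su_s=\ii(Pu)_s$ are continuous in $L^2$, and bounded in $\sch$ by Theorem~\ref{thm:moments}. They are therefore continuous in $\sch$. Hence~\eqref{eq:heis} also holds for $b(s)=\E_{\le J}(s)a$, which is $C^1$ with values in $\sch'$. Integrating it, we find
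\begin{equation}\label{eq:duhamel}
e^{t\Hq}a-\E_{\le j}(t)a=\sum_{j<i\le J}\E_i(t)a+\int_0^tr_s\,ds,\qquad r_s=e^{(t-s)\Hq}\Hr\E_J(s)a,
\end{equation}
in the sense that both sides have the same pairing with every $W(u,v)$.

\smallskip
\emph{Step 2: Return to the metric $g(t)$.} The finite sum in~\eqref{eq:duhamel} satisfies the bound~\eqref{eq:main3}, by~\eqref{eq:main2} and $h_{g(t)}\le C$. For the integral, \eqref{eq:error} and~\eqref{eq:omega} give $\Hr\E_J(s)a\in\lambda e^{-\lambda s}S(\theta^{-K}m(s),g(s))$. By Lemma~\ref{lem:loss},
\[
|\nabla^ir_s|\le C\lambda e^{-\lambda s}\theta^{-n}m(t)\,|\nabla a|^{(N)}_{S(m,g)},\qquad i\le n .
\]
The pairings of $r_s$ with Wigner functions are continuous in $s$. So, by Ascoli's theorem, $s\mapsto r_s$ is continuous with values in $C^{n-1}$, and~\eqref{eq:duhamel} holds in $C^\ell$. Finally, by~\eqref{eq:euclid}, for $i\le\ell$,
\[
\Big|\nabla^i\int_0^tr_s\,ds\Big|_{g(t)}\le C\theta^{\ell-n}m(t)\,|\nabla a|^{(N)}_{S(m,g)}\le Ch_{g(t)}^{2(j+1)}m(t)\,|\nabla a|^{(N)}_{S(m,g)} .
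\]
The left-hand side of~\eqref{eq:duhamel} does not depend on $\ell$. It is therefore smooth and satisfies~\eqref{eq:main3}.
\end{proof}

\appendix
\section{Dependence of the constants on \texorpdfstring{$\lambda T_0$}{lambda T0}}\label{app}

The following example is not used in the proofs. It shows that $\lambda T_0$ cannot be dropped from the parameters in Theorem~\ref{thm:main}.

Let $d=1$, let $g$ be the Euclidean metric, and take $T_0=1$, $m=\jap{\rho}^{-2}$ and $p=-Lx\xi+V(x)$ with $L\ge1$. Here $V$ is smooth and real, equal to $0$ for $x\le0$ and to $\pi$ for $x\ge1$. The assumptions hold with $\Upsilon=0$, $\Lambda\ge L$ and $c=1$, and all the parameters except $\lambda T_0$ are independent of $L$. Set
\[
\Phi(x)=\int_0^1V(e^{Ls}x)\,ds,\qquad\delta(x,\xi)=(e^{-L}x,e^L\xi),\qquad\Sigma(x,\xi)=(x,\xi-\Phi'(x)).
\]
Solving the two evolution equations gives $e^{-\ii P}u(x)=e^{-\ii\Phi(x)}e^{L/2}u(e^Lx)$ and $\phi^1=\Sigma\circ\delta$.

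Let $\Op(a)$ be the projection onto the normalized Gaussian $\varphi$. Then $e^{\Hq}a=b_L\circ\delta$, where $\Op(b_L)$ has kernel
\[
K_L(x,x')=e^{\ii(\Phi(x)-\Phi(x'))}\varphi(x)\varphi(x').
\]
Suppose that~\eqref{eq:main1} held uniformly in $L$. Since $\Phi'(2)=0$, it would give $|b_L(2,\xi)|\le C\jap{\xi}^{-2}$. By Fourier inversion, the functions $y\mapsto K_L(2+\frac y2,2-\frac y2)$ would be equicontinuous. But $\Phi\to\pi\mathbf 1_{x>0}$ pointwise as $L\to\infty$, so their pointwise limit jumps at $y=4$. This is a contradiction.

\begin{thebibliography}{BGP99}

\bibitem[BGP99]{BGP} D.~Bambusi, S.~Graffi and T.~Paul. Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time. \emph{Asymptot. Anal.} 21 (1999), 149--160.

\bibitem[Bea77]{Bea} R.~Beals. Characterization of pseudodifferential operators and applications. \emph{Duke Math. J.} 44 (1977), 45--57.

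\bibitem[Bon09]{Bon09} J.-M. Bony. Evolution equations and generalized Fourier integral operators. In \emph{Advances in Phase Space Analysis of Partial Differential Equations}, Birkh\"auser, 2009.

\bibitem[Bon13]{Bon13} J.-M. Bony. On the characterization of pseudodifferential operators (old and new). In \emph{Studies in Phase Space Analysis with Applications to PDEs}, Birkh\"auser, 2013.

\bibitem[BR02]{BR} A.~Bouzouina and D.~Robert. Uniform semiclassical estimates for the propagation of quantum observables. \emph{Duke Math. J.} 111 (2002), 223--252.

\bibitem[Ego69]{Ego} Yu.~V. Egorov. The canonical transformations of pseudodifferential operators. \emph{Uspekhi Mat. Nauk} 24 (1969), no.~5, 235--236.

\bibitem[GZ26]{GZ} J.~Galkowski and M.~Zworski. Localised Davies generators for (pseudo)differential operators. arXiv:2604.00306, 2026.

\bibitem[GT07]{GT} D.-A. Geba and D.~Tataru. A phase space transform adapted to the wave equation. \emph{Comm. Partial Differential Equations} 32 (2007), 1065--1101.

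\bibitem[H\"or85]{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem[KT05]{KT} H.~Koch and D.~Tataru. Dispersive estimates for principally normal pseudodifferential operators. \emph{Comm. Pure Appl. Math.} 58 (2005), 217--284.

\bibitem[Ler10]{Ler} N.~Lerner. \emph{Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators}. Birkh\"auser, 2010.

\bibitem[Pro24]{Pro} A.~Prouff. Egorov's theorem in the Weyl--H\"ormander calculus. arXiv:2412.04320, 2024.

\bibitem[RS78]{RS} C.~Radin and B.~Simon. Invariant domains for the time-dependent Schr\"odinger equation. \emph{J. Differential Equations} 29 (1978), 289--296.

\bibitem[Rob07]{Rob} D.~Robert. Propagation of coherent states in quantum mechanics and applications. \emph{S\'eminaires et Congr\`es} 15 (2007), 181--252.

\end{thebibliography}

\end{document}
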